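\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{warning}[thm]{Warning}
\newtheorem{remark}[thm]{Remark}
\newtheorem{nrem}[thm]{}

\newcommand{\IS}{\mathbb{S}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ot}{\otimes}
\newcommand{\ul}[1]{\underline{#1}}
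\newcommand{\GL}{\mathrm{GL}}
\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Bord}{\mathrm{Bord}}
\newcommand{\Bij}{\mathrm{Bij}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\Ran}{\mathrm{Ran}}
\newcommand{\gp}{\mathrm{gp}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\title{Invariant theory over the sphere spectrum\\
and the one-dimensional bordism category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the fundamental theorems of invariant theory for the stable general
linear group over the sphere spectrum. The invariants of mixed tensors, and of
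their homotopy orbits under any permutation group, are completed suspension
spectra of moduli spaces of oriented $1$-manifolds. In particular, the functions
on $\BGL$ are a completion of the free $E_\infty$-ring on $BS^1$.

This determines all stable characteristic classes in topological Hochschild
homology of vector bundles over connective $E_\infty$-rings: they form the
completed suspension spectrum of Steinebrunner's space of traces. We deduce that
a stable integral invariant of matrices lifts to ring spectra exactly when it is
an integer polynomial in traces, and that the $\lambda$-operations do not extend
to the $K$-theory of commutative ring spectra.
\end{abstract}

\section{Introduction}

There are two ways of saying that the trace is the basic invariant of an
endomorphism. According to invariant theory, every conjugation invariant
polynomial in the entries of a complex matrix is a polynomial in the traces of its
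powers. According to category theory, every scalar that can be attached naturally
to an endomorphism of a dualisable object is a product of such traces.

To\"en and Vezzosi \cite{TV15} and Steinebrunner \cite{Ste18} have carried the
second statement over to $\infty$-categories. The answer is a moduli space of
$1$-manifolds, and none of its higher homotopy can be seen on vector spaces. In
this paper we carry the first statement over to commutative ring spectra, and we
find the same moduli space. Linear algebra over the sphere spectrum detects its
entire stable homotopy type and, up to completion, has no other stable invariants.

\subsection*{Invariants over ordinary rings}

Let $V$ be a vector space of large dimension in characteristic zero. Weyl's
fundamental theorems \cite{Wey39} say that the $\GL(V)$-invariants of
$V^{\ot a}\ot (V^\vee)^{\ot b}$ have a basis indexed by the set $\Bij(a,b)$ of
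bijections $\{1,\dots,a\}\to\{1,\dots,b\}$. Passing to coinvariants for symmetric
groups gives the theorem of Procesi \cite{Pro76}: the invariants of several matrices
are generated by the traces of words in them.

The second step fails over $\IZ$, where invariants no longer commute with
coinvariants. One has to add the coefficients $\sigma_d(x)=\Tr(\Lambda^d x)$ of the
characteristic polynomial as generators \cite{Don92}.

\subsection*{Traces and bordisms}

Let $\Bord_m(a,b)$ be the moduli space of compact oriented $1$-manifolds with $m$
closed components, and with $a$ positive and $b$ negative labelled boundary points.
Writing $\IT$ for the circle group, we have
\[
  \Bord_m(a,b)\simeq \Bij(a,b)\times B(\IT\wr\Sigma_m).
\]
The union over $m$ is a mapping space of the bordism category. By the cobordism
hypothesis \cite{Lur09} it maps to $\hom(\mathbf 1,V^{\ot a}\ot(V^\vee)^{\ot b})$
for any dualisable object $V$. Intervals go to coevaluations and circles go to the
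dimension $\dim V=\Tr(\mathrm{id}_V)$, which thereby acquires a $\IT$-action.

Allowing marked points on closed $1$-manifolds leads to the space
\[
  \cT=\Free_{E_\infty}\Big(B\IT\amalg\coprod_{k\ge1}B\IZ/k\IZ\Big).
\]
Steinebrunner identifies it with the space of \emph{tracelike transformations}
\cite[Theorem A]{Ste18}. A circle with $k$ markings represents $f\mapsto\Tr(f^k)$.

\subsection*{Invariants over the sphere spectrum}

For a connective $E_\infty$-ring $R$ let $\BGL_n(R)$ be the space of free
$R$-modules of rank $n$. Given a construction $\cE(R,V)$ such as
$V^{\ot a}\ot_R(V^\vee)^{\ot b}$, its spectrum of \emph{invariants}
$\Gamma(\BGL_n;\cE)$ is its limit over all $R$ and all $V\in\BGL_n(R)$. The
projections $\cE(R,V\oplus R)\to\cE(R,V)$ allow us to form the \emph{stable
invariants}
\[
  \Gamma(\BGL;\cE)=\lim_n\Gamma(\BGL_n;\cE).
\]
The coevaluation is a stable invariant of $V\ot V^\vee$. The reduced dimension
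$\dim V-n$ is a stable invariant of $\cO(R,V)=R$, and its circle action gives a map
$\delta\colon\IS[B\IT]\to\Gamma(\BGL;\cO)$. Our main theorem says that these two
generate everything, without relations. Here $\IS[X]=\Sigma^\infty_+X$, and
$(-)^\wedge$ is profinite completion.

\begin{thmA}[\ref{thm:A}]\label{A}
For all $a,b\ge0$ and every subgroup $H\le\Sigma_a\times\Sigma_b$ there is an
equivalence
\[
  \Gamma\big(\BGL;(V^{\ot a}\ot(V^\vee)^{\ot b})_{hH}\big)\;\simeq\;
  \IS[\Bord_0(a,b)_{hH}]\times\prod_{m\ge1}\IS[\Bord_m(a,b)_{hH}]^\wedge .
\]
On each factor it is given by assigning coevaluations to intervals and $\delta$ to
circles.
\end{thmA}

For $a=b=0$ this computes the functions on $\BGL$. If $s$ denotes the class of the
reduced dimension, then
\[
  \pi_0\Gamma(\BGL;\cO)\cong\IZ\oplus s\,\widehat{\IZ}[[s]] .
\]
So the difference between the dimension and the rank of a vector bundle, which is
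zero over ordinary rings, satisfies no polynomial equation over the sphere.

The group $H$ in Theorem \ref{A} is arbitrary, so the failure of Procesi's theorem
over $\IZ$ disappears over $\IS$. A \emph{stable integral invariant} of $k$ matrices
of degree $d$ is a sequence of homogeneous conjugation invariant polynomials over
$\IZ$, one for each size of matrices, which is compatible with extension by zero.
We say that it \emph{lifts to the sphere} if it comes from
$\pi_0\Gamma(\BGL;\Sym^d((V\ot V^\vee)^{\oplus k}))$.

\begin{corA}[\ref{cor:B}]\label{B}
A stable integral invariant of matrices lifts to the sphere if and only if it is a
polynomial with integer coefficients in the traces of non-empty words. In particular,
$c\cdot\sigma_d$ lifts if and only if $d!$ divides $c$.
\end{corA}

\subsection*{Characteristic classes in THH}

To\"en and Vezzosi studied the trace in order to construct the Chern character. A
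projective $R$-module acquires a monodromy automorphism $g$ over $\THH(R)$, and its
Chern character is $\Tr(g)$. We can now determine all characteristic classes of this
kind. Let $K^\circ(R)=\BGL(R)^+$ be the identity component of the $K$-theory space.

\begin{thmA}[\ref{thm:C}]\label{C}
The spectrum of natural transformations $\IS[K^\circ(R)]\to\THH(R)$ of functors on
connective $E_\infty$-rings is equivalent to
\[
  \prod_{C\in\pi_0\cT}\IS[C],
\]
where the factors of the components that contain an unmarked circle are profinitely
completed. An unmarked circle acts as $\delta$, and a circle with $k\ge1$ markings
acts as $\Tr((g-1)^k)$.
\end{thmA}

In particular, all stable homotopy groups of $\cT$ inject into those of the spectrum
of characteristic classes. The theorem also restricts the unstable operations on
$K$-theory itself.

\begin{corA}[\ref{cor:D}]\label{D}
If the operation $c\cdot\lambda^d$ on the $K$-theory space of ordinary commutative
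rings extends to a natural transformation on connective $E_\infty$-rings, then $d!$
divides $c$. In particular, $\lambda^d$ does not extend for any $d\ge2$.
\end{corA}

\begin{warning}
Our theorems concern the limit over all ranks, and we do not claim a stable range.
The interpretation of $\cT$ as the space of all tracelike transformations depends in
\cite{Ste18} on the cobordism hypothesis with singularities. We use only the
explicit space $\cT$, so our results are unconditional.
\end{warning}

\subsection*{Method and earlier work}

A pair of vector bundles is a local system on $S^0$. We consider local systems on an
arbitrary finite pointed space $Y$, and compare the functions on their moduli with the
free $E_\infty$-ring generated by traces along loops in $Y$. We show that the two
functors of $Y$ have the same Goodwillie tower, and that both towers converge
$p$-adically at $Y=S^0$. For the first functor, convergence follows from a theorem of
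Cline, Parshall and Scott on Frobenius kernels \cite{CPS80}. For the second it follows
from the Segal conjecture \cite{Car84} and the contractibility of the space of finite
subsets of a circle.

The comparison of towers is a spectral form of the theorem of Loday--Quillen
\cite{LQ84} and Tsygan \cite{Tsy83}, and of the stable representation homology of
Berest and Ramadoss \cite{BR16}. Those results need characteristic zero, where neither
tower converges at $S^0$. Section \ref{sec:fft} owes its idea to the description of
stable $K$-theory by Dundas and McCarthy \cite{DM94} and Scorichenko \cite{Sco00}, and
uses the indexing category of Djament and Vespa \cite{DV10}.

Over ring spectra, the closest results we know of concern line bundles.
Schlichtkrull \cite{Sch04} showed that the dimension function on $\BGL_1(R)$ induces
multiplication by $\eta$ on higher homotopy groups, which implies $s\neq0$. Ausoni,
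Dundas and Rognes \cite{ADR08} showed that there is no determinant from $K(ku)$ to
$\BGL_1(ku)$. Corollary \ref{D} should be compared with \cite{BGMN21}, where
polynomial functors, such as derived exterior powers, are shown to act on $K$-theory
spaces.

\subsection*{Notation}

We work in the language of $\infty$-categories. A \emph{ring} is a connective
$E_\infty$-ring, of size below a fixed uncountable cardinal. A $G$-spectrum is a
functor from $BG$ to spectra. We write $M^\vee$ for the dual,
$\Sym^dM=(M^{\ot d})_{h\Sigma_d}$, and $\Sym=\bigoplus_d\Sym^d$. For $R$-modules these
are formed over $R$. Pointed spaces are identified with their suspension spectra when
they occur in tensor products. We put $\ul a=\{1,\dots,a\}$, and $\IS^{\pm\ul a}$ is
the $\Sigma_a$-spectrum $(\IS^{\pm1})^{\ot a}$. A \emph{$p$-adic equivalence} is a map
that becomes an equivalence modulo $p$.

For a functor $F$ from finite pointed spaces to spectra, $P_dF$ is its $d$-excisive
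approximation \cite{Goo03}. The operation $P_d$ commutes with colimits in $F$ and with
precomposition by $\Sigma$, and it depends only on the values of $F$ on connected
spaces.

\subsection*{Structure of the paper}

Section \ref{sec:setup} sets up stable invariants and constructs the comparison maps.
Section \ref{sec:fft} treats vectors and covectors by a group completion argument.
Section \ref{sec:segal} draws the consequences of the Segal conjecture that we need.
Theorem \ref{A} and Corollary \ref{B} are proved in Section \ref{sec:main}, and the
last section contains the applications to $\THH$ and $K$-theory.

\section{The spectral general linear group}\label{sec:setup}

\subsection{Prestacks and coefficient systems}

\begin{nrem}
A \emph{prestack} is a functor $X$ from rings to spaces. For a spectrum $N$ let
$\Gamma(X;\cO\ot N)$ be the spectrum of natural transformations
$\IS[X(R)]\to R\ot N$. This is $A\ot N$ if $X=\Spec A$. It turns colimits of prestacks
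into limits, and it inverts objectwise homology isomorphisms.

The group $\GL_n$ is affine, with
$\cO(\GL_n)=\Sym(\IS^{\oplus n^2})[\det^{-1}]$, and $\BGL_n$ is the realisation of its
bar construction. Direct sum makes $\Vect=\coprod_n\BGL_n$ an $E_\infty$-monoid. If it
acts on $X$, we write $X/\Vect=|X\times\Vect^\bullet|$. For an $E_\infty$-monoid $X$
under $\Vect$ this is the cofibre in $E_\infty$-monoids.
\end{nrem}

\begin{defn}
Let $\cS$ be the $\infty$-category of pairs $(R,V)$ with $V\in\Vect(R)$, in which a
morphism $(R,V)\to(R',V')$ consists of a ring map $R\to R'$, a module
$U\in\Vect(R')$ and an equivalence $R'\ot_RV\simeq V'\oplus U$. Thus its fibre over $R$
is opposite to the action category of $\Vect(R)$ on itself. A \emph{coefficient
system} is a functor $\cE$ from $\cS$ to spectra. We define $\Gamma(\BGL;\cE)$ as in
the introduction, and we put
\[
  \Inv(\cE)=\lim_{\cS}\cE\simeq\Tot\,\Gamma(\Vect\times\Vect^\bullet;\cE),
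\]
where $\cE$ is pulled back from the first factor. We write $\Gamma_\star$ for either of
the two functors $\Inv$ and $\Gamma(\BGL;-)$. Both preserve limits.
\end{defn}

\begin{nrem}\label{nrem:push}
Let $X\to\Vect$ be a $\Vect$-equivariant map of prestacks, and let $X_n$ be the part
over $\BGL_n$. The functions on the fibres form a coefficient system
\[
  \cO_X^N(R,V)=\Gamma(\Spec R\times_{\Vect}X;\cO\ot N).
\]
Since $X$ is the colimit of these fibres, we have
\[
  \Inv(\cO_X^N)\simeq\Gamma(X/\Vect;\cO\ot N),\qquad
  \Gamma(\BGL;\cO_X^N)\simeq\lim_n\Gamma(X_n;\cO\ot N).
\]
Taking $X=\Vect$ gives $\Inv(\cO\ot N)\simeq N$.
\end{nrem}

\begin{defn}
For a $(\Sigma_a\times\Sigma_b)$-spectrum $M$ define a coefficient system and a
spectrum by
\[
  \Phi(M)=\big(M\ot V^{\ot a}\ot(V^\vee)^{\ot b}\big)_{h(\Sigma_a\times\Sigma_b)},
  \qquad
  \Psi(M)=\big(M\ot\IS[\Bij(a,b)]\big)_{h(\Sigma_a\times\Sigma_b)} .
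\]
So $\Psi(M)$ vanishes for $a\ne b$, and for $a=b$ it is the homotopy orbit spectrum of
the diagonal subgroup. The coevaluation $\cO\to V\ot V^\vee$ is compatible with
projections onto direct summands. Its tensor powers therefore define a natural map
\[
  \gamma_M\colon\cO\ot\Psi(M)\longrightarrow\Phi(M).
\]
\end{defn}

\subsection{The additive trace}

Write $LY=\Map(S^1,Y)$. For a symmetric monoidal $\infty$-category $\mathcal C$ with
space of dualisable objects $\mathcal C^{\mathrm{fd}}$, the cobordism hypothesis gives
a $\IT$-invariant trace $L\mathcal C^{\mathrm{fd}}\to\End(\mathbf 1)$. We need it to be
coherently additive.

\begin{lem}\label{lem:additive}
For semiadditive $\mathcal C$ whose tensor product distributes over finite sums, the
trace is a natural $\IT$-invariant map of $E_\infty$-monoids
$(L\mathcal C^{\mathrm{fd}},\oplus)\to(\End(\mathbf 1),+)$.
\end{lem}

\begin{proof}
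Call the two functors $F$ and $G$. By the cobordism hypothesis, $F^n$ is corepresented
by the semiadditive envelope of the bordism category over $X=\coprod_nS^1$. The scalars
of this bordism category are $\Free_{E_\infty}((LX)_{h\IT})$, and the component of
degree one loops in $(LS^1)_{h\IT}$ is contractible \cite[Section 5.2]{Ste18}. By the
Yoneda lemma,
\[
  \Map(F^n,G)\simeq\Free_{E_\infty}\Free_{E_\infty}\big((LX)_{h\IT}\big).
\]
For $I\subset\ul n$ the component of $\sum_{i\in I}\Tr(f_i)$ is contractible, because
the summands lie in distinct contractible components.

The space of $E_\infty$-maps $F\to G$ is the limit of the spaces $\Map(F^n,G^{n'})$
over the twisted arrow category of finite pointed sets. Since traces are additive in
homotopy categories, products of the components just described form a subdiagram. Its
limit is the space of $E_\infty$-maps refining the trace, and it is contractible. The
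connected group $\IT$ preserves it, and so has a unique homotopy fixed point in it.
\end{proof}

\begin{construction}\label{con:theta}
For a finite pointed space $Y$ let $\Loc_Y=\coprod_n\Map(Y,\BGL_n)$. The monoid $\Vect$
acts by adding constant local systems, and evaluation at the base point is an
equivariant map $\Loc_Y\to\Vect$. Put
\[
  \cG^N(Y)=\cO^N_{\Loc_Y},\qquad
  \Lambda(Y)=(\Sigma^\infty LY)_{h\IT}\simeq\fib\big(\IS[(LY)_{h\IT}]\to\IS[B\IT]\big).
\]
Lemma \ref{lem:additive} gives an $E_\infty$-map
$\Loc_Y(R)\to\Map(\IS[(LY)_{h\IT}],R)$. By naturality for $Y\to *$, its restriction to
$\Lambda(Y)$ is null on constant local systems, so it descends to $\Loc_Y/\Vect$.
Extending multiplicatively and tensoring with $N$, we obtain a natural map
\[
  \theta\colon N\ot\Sym\Lambda(Y)\longrightarrow
  \Gamma(\Loc_Y/\Vect;\cO\ot N)\simeq\Inv\cG^N(Y).
\]
\end{construction}

\begin{nrem}\label{nrem:S0}
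The prestack $\Loc_{S^0}$ classifies pairs $(V,W)$ of equal rank. The monoid
$(\Vect\times\Vect)/\Vect$ is grouplike, so $(V,W)\mapsto W-V$ identifies it with
$\Vect^{\gp}$. Its identity component is $\Loc_{S^0}/\Vect$. By the group completion
theorem \cite{MS76}, the map $\colim_n\BGL_n\to\Loc_{S^0}/\Vect$ sending $W$ to
$(R^n,W)$ is a homology isomorphism. Hence
\[
  \Inv\cG^N(S^0)\simeq\Gamma(\BGL;\cO\ot N).
\]
We have $\Lambda(S^0)=\IS[B\IT]$, and we define $\delta$ to be the restriction of
$\theta$ to it. On $\BGL_n$ this is $\dim W-n$ with its circle action.
\end{nrem}

\section{Vectors and covectors}\label{sec:fft}

\subsection{A group completion}

In its geometric form, the classical first fundamental theorem says that the only
invariant of a diagram $A\to V\to B$ is its composite. We begin with an analogue of this.

\begin{lem}\label{lem:gp}
Let $A$ and $B$ be finitely generated free $R$-modules and let $S=\Vect(R)$. Let $X$ be
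the $E_\infty$-monoid of diagrams $A\xrightarrow{u}V\xrightarrow{w}B$ with $V\in S$,
under direct sum in $V$. Map $S$ to $X$ by $V\mapsto(V,0,0)$. Then
\[
  \mu\colon X/S\longrightarrow\Map_R(A,B),\qquad(V,u,w)\mapsto wu
\]
is a group completion.
\end{lem}

\begin{proof}
For $f\colon A\to B$ let $\iota(f)=(A\oplus B,(1,0),(f,1))$, and put $e=\iota(0)$. The
automorphism
\[
  (v,\alpha,\beta)\mapsto\big(v-u\alpha,\ \alpha,\ \beta+w(v-u\alpha)\big)
\]
of $V\oplus A\oplus B$ gives an equivalence
\[
  (V,u,w)+e\;\simeq\;(V,0,0)+\iota(wu).
\]
We can construct it in the free additive $\infty$-category on two composable arrows, so
it is natural in an additive $\infty$-category $\mathcal A$ with two objects $A,B$. Apply
it to $\mathcal A\times\mathcal A^k$, where $\mathcal A$ is the category of free modules
and $A,B$ lie in the first factor. There the space of diagrams is $X\times S^k$, so we
get a homotopy between two self-maps of the bar construction $X/S$.

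The right-hand map factors through $\Map_R(A,B)\times S/S$, and $S/S$ is contractible.
So translation by $e$ on $X/S$ is homotopic to $\iota\mu$. Also
$\mu\iota\simeq\mathrm{id}$. Hence $\mu$ identifies $H_*(X/S)[e^{-1}]$ with
$H_*(\Map_R(A,B))$, in which all of $\pi_0$ is already invertible. By the group
completion theorem, $(X/S)^{\gp}\to\Map_R(A,B)$ is a homology isomorphism of grouplike
$E_\infty$-spaces, and so it is an equivalence.
\end{proof}

Let $\Sigma_a$ act on $\Map(\ul a,\ul a)$ by precomposition, and put
$E_a=\IS[\Map(\ul a,\ul a)]$. This self-dual $\Sigma_a$-spectrum is a sum of spectra
$\IS[\Sigma_a/\Sigma_\lambda]$ for Young subgroups $\Sigma_\lambda$, and every Young
subgroup occurs.

\begin{prop}\label{prop:young}
Let $M=(E_a\boxtimes E_b)\ot N$ for a spectrum $N$. Then $\Gamma_\star(\gamma_M)$ is an
equivalence.
\end{prop}

\begin{proof}
For finite pointed sets $I,I'$, take $A=R\ot I'^\vee$ and $B=R\ot I$ in Lemma
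\ref{lem:gp}. As $R$ varies we get a prestack $X(I,I')$ and a map
\begin{equation}\label{eq:mu}
  X(I,I')\longrightarrow\mathbb A(I,I')\times\Vect,\qquad
  \mathbb A(I,I')=\Spec\Sym(I^\vee\ot I'^\vee),
\end{equation}
of $E_\infty$-monoids over and under $\Vect$. The fibres of $X(I,I')$ are affine, with
ring of functions $\Sym(V\ot I^\vee)\ot_R\Sym(V^\vee\ot I'^\vee)$. So the map of
coefficient systems induced by \eqref{eq:mu} is the direct sum, over all $a$ and $b$, of
the maps $\gamma$ for
\[
  M(I,I')=\big((I^\vee)^{\ot a}\boxtimes(I'^\vee)^{\ot b}\big)\ot N .
\]

Now fix $a,b$, and let $I_\bullet$ and $I'_\bullet$ be wedges of $a$ and $b$ simplicial
circles with one vertex. Write $\bar X$ and $\bar{\mathbb A}$ for the resulting
realisations. The fibres of $\bar X\to\Vect$ are connected, so $\bar X/\Vect$ is
connected and hence grouplike. Group completion commutes with realisation, so Lemma
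\ref{lem:gp} gives $\bar X/\Vect\simeq\bar{\mathbb A}$. As $\Vect$ is a retract of
$\bar X$, it follows that $\bar X^{\gp}\simeq\bar{\mathbb A}\times\Vect^{\gp}$. Therefore
\[
  \colim_n\bar X_n\longrightarrow\bar{\mathbb A}\times\colim_n\BGL_n
\]
is a homology isomorphism.

By \ref{nrem:push}, the map \eqref{eq:mu} thus induces an equivalence on
$\Tot\Gamma_\star$, for both choices of $\Gamma_\star$. So does its retract of bidegree
$(a,b)$. The cosimplicial object $M(I_\bullet,I'_\bullet)$ is obtained from the dual of a
finite simplicial set, so every exact functor commutes with its totalisation. This proves
that $\Gamma_\star(\gamma)$ is an equivalence for
\[
  \Tot M(I_\bullet,I'_\bullet)=
  \big((\IS^{-\ul a}\ot E_a)\boxtimes(\IS^{-\ul b}\ot E_b)\big)\ot N .
\]
Finally, $\IS^{\ul a}\ot E_a$ is a finite complex whose stabilisers are Young subgroups, so
it lies in the thick subcategory generated by $E_a$. Hence $E_a$ lies in the thick
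subcategory generated by $\IS^{-\ul a}\ot E_a$, and likewise for $b$.
\end{proof}

\subsection{The error term for general coefficients}

\begin{construction}\label{con:J}
Let $Z$ be a finite groupoid, let $\Omega$ be a functor from $Z$ to finite sets, and put
$E=\IS[\Omega]$. The functor $M\mapsto\colim_Z(E\ot M)$ on local systems of spectra has the
right adjoint $N\mapsto E^\vee\ot N$. Let
\[
  JM=\fib\big(M\to E^\vee\ot\colim_Z(E\ot M)\big)
\]
be the fibre of the unit. Iteration gives a tower $\cdots\to J^2M\to JM\to M$. By the
triangle identity,
\begin{equation}\label{eq:null}
  \colim_Z(E\ot JM)\longrightarrow\colim_Z(E\ot M)\quad\text{is null, naturally in }M.
\end{equation}
The same then holds with $E$ replaced by a sum of summands of $E$. The construction also
applies to local systems on a product $Z\times Z'$, with $Z'$ as a parameter.

For $(\Sigma_a\times\Sigma_b)$-spectra we write $J$ for the construction with
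$(B\Sigma_a,E_a)$, and $J'$ for the one with $(B\Sigma_b,E_b)$.
\end{construction}

\begin{prop}\label{prop:error}
For every $(\Sigma_a\times\Sigma_b)$-spectrum $M$,
\[
  \fib\Gamma_\star(\gamma_M)\simeq\lim_k\Gamma_\star\big(\cO\ot\Psi(J^kM)\big).
\]
\end{prop}

\begin{proof}
The value of $\Phi(M)$ at $(R,R^n)$ is
$R\ot(M\ot\IS[\ul n^a\times\ul n^b])_{h(\Sigma_a\times\Sigma_b)}$. The stabilisers in
$\ul n^a$ and $\ul n^b$ are Young subgroups. So by \eqref{eq:null} the towers
$\Phi(J^kM)$ and $\Phi(J'^kM)$ have objectwise null transition maps, and their limits
vanish.

Suppose first that $M=E_a\boxtimes M'$. If $a=b$, then
$\Psi(J'^kM)=(E_a\ot J'^kM')_{h\Sigma_a}$, and otherwise it is zero. So this tower has
null transition maps as well. The cofibre of $J'^{k+1}M\to J'^kM$ has the form treated in
Proposition \ref{prop:young}. Therefore
\[
  \fib\Gamma_\star(\gamma_M)\simeq\lim_k\fib\Gamma_\star(\gamma_{J'^kM})=0 .
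\]

For general $M$, the cofibre of $J^{k+1}M\to J^kM$ has the form $E_a\boxtimes M'$. Hence
$\fib\Gamma_\star(\gamma_M)\simeq\lim_k\fib\Gamma_\star(\gamma_{J^kM})$. The claim follows
because $\lim_k\Phi(J^kM)=0$.
\end{proof}

\section{Consequences of the Segal conjecture}\label{sec:segal}

The error term of Proposition \ref{prop:error} is an inverse limit of homotopy orbits. The
towers involved need not be uniformly bounded below, so the two operations cannot be
exchanged for formal reasons. In this section we give a criterion for exchanging them and
apply it twice. We fix a prime $p$, and all spectra in this section are implicitly
$p$-completed.

\subsection{Limits of homotopy orbits}

\begin{thm}[Segal conjecture, \cite{Car84,LMM82}]\label{thm:segal}
Let $1\to H\to G\to C_p\to1$ be an extension of finite groups. Then the natural map
\[
  \bigoplus_\rho\IS[BC_H(\rho)]\longrightarrow\IS[BH]^{tC_p}
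\]
is an equivalence. Here $\rho$ runs over the $H$-conjugacy classes of sections, and
$C_H(\rho)$ is the centraliser.
\end{thm}

\begin{proof}
We recall how this form follows from Carlsson's theorem. That theorem says that the summand
of the $p$-complete genuine $G$-sphere with isotropy in the $p$-subgroups is cofree. Its
$H$-fixed points are then a cofree genuine $C_p$-spectrum. Let $\mathcal F$ be the family of
subgroups that meet $H$ trivially. By the generalised tom Dieck splitting
\cite[V.11]{LMS86}, the suspension spectrum of $E\mathcal F/H$ is a summand of these fixed
points. So it is cofree, and its geometric fixed points agree with its Tate construction.
The space $E\mathcal F/H$ is a model for $BH$ with fixed points $\coprod_\rho BC_H(\rho)$.
\end{proof}

\begin{defn}
For a finite group $G$, a $G$-spectrum is \emph{admissible} if it lies in the thick
subcategory generated by the spectra $\IS[X_{h\Pi}]$, where $\Pi$ is a finite group and $X$
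is a finite $(G\times\Pi)$-set. A local system on a finite groupoid is admissible if it is so
on each component.

For a finite groupoid $Z$ let $\tau Z=\Map(BC_p,Z)$. Its objects are pairs $(z,\rho)$ with
$\rho\colon C_p\to\mathrm{Aut}(z)$. For a local system $M$ on $Z$ define a local system on
$\tau Z$ by
\[
  (\tau M)(z,\rho)=(\rho^*M(z))^{tC_p}.
\]
\end{defn}

Admissible local systems are bounded below. They are closed under pullbacks, tensor products
and colimits over one factor of a product, and hence under $J$. Finite $G$-complexes and their
duals are admissible.

\begin{lem}\label{lem:tau}
\leavevmode
\begin{enumerate}
\item The functor $\tau$ preserves admissible local systems and is symmetric monoidal on
them. For a finite $G$-complex $X$ we have $(\tau\IS[X])(\rho)\simeq\IS[X^\rho]$.
\item For an extension as in Theorem \ref{thm:segal} and an admissible $G$-spectrum $M$, the
map $M\to M_{hH}$ induces an equivalence
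\[
  \bigoplus_\rho(\tau M)(\rho)_{hC_H(\rho)}\longrightarrow(M_{hH})^{tC_p}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The formula for finite complexes follows from the case $H=1$ of Theorem \ref{thm:segal},
since the Tate construction kills free cells. Consider (2) for $M=\IS[G/G']$. If
$G'\subset H$, both sides vanish. Otherwise the statement is Theorem \ref{thm:segal} for the
extension $G'\to C_p$. So (2) holds for finite $G$-sets. Applying it to $C_p\times\Pi$ gives
\[
  \big(\tau\,\IS[X_{h\Pi}]\big)(\rho)\simeq
  \bigoplus_{[\sigma\colon C_p\to\Pi]}\IS\big[(X^{(\rho,\sigma)})_{hC_\Pi(\sigma)}\big].
\]
This formula proves (1) on generators. Comparing it with (2) for the $(G\times\Pi)$-set $X$
proves (2) on generators. Both statements pass to the thick subcategory.
\end{proof}

Call a tower $(M_k)$ of admissible local systems \emph{hereditarily null} if
$\lim_k\tau^rM_k=0$ for all $r\ge0$. This property is preserved by $\tau$ and by pullback
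along maps of finite groupoids. The following induction is modelled on Carlsson's.

\begin{prop}\label{prop:detect}
If $(M_k)$ is a hereditarily null tower of $G$-spectra for a finite group $G$, then
$\lim_k(M_k)_{hG}=0$.
\end{prop}

\begin{proof}
We use induction on the order of $G$, the trivial group being clear. The transfer makes the
homotopy orbits of $G$ a natural retract of those of a Sylow subgroup. So we may assume that
$G$ is a $p$-group, and choose a normal subgroup $H$ of index $p$. There is a cofibre
sequence
\[
  (M_k)_{hG}\longrightarrow\big((M_k)_{hH}\big)^{hC_p}\longrightarrow
  \big((M_k)_{hH}\big)^{tC_p}.
\]
The limit of the middle terms vanishes by the induction hypothesis for $H$. By Lemma
\ref{lem:tau}, the right-hand tower is a finite sum of towers
$(\tau M_k)(\rho)_{hC_H(\rho)}$. Their limits vanish by the induction hypothesis for the
groups $C_H(\rho)$.
\end{proof}

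Circle groups can be reduced to finite groups by taking a limit along transfers, as in
\cite{BHM93}.

\begin{lem}\label{lem:torus}
Let $G=\IT\wr\Sigma_m$ and $G_r=C_{p^r}\wr\Sigma_m$. For bounded below $G$-spectra $M$ there
is a natural equivalence $M_{hG}\simeq\lim_r(\IS^{-\ul m}\ot M)_{hG_r}$.
\end{lem}

\begin{proof}
By Atiyah duality, $(\IS^{-\ul m}\ot M)_{hG_r}\simeq(\IS[G/G_r]^\vee\ot M)_{hG}$. Let $F_r$
be the fibre of $\IS\to\IS[G/G_r]^\vee$. The projection $G/G_r\to G/G_{r+1}$ is the $p$-th
power map of an $m$-torus. So the $F_r$ are uniformly bounded below, and $F_{r+1}\to F_r$ is
zero on mod $p$ homology. By the homotopy orbit spectral sequence, each mod $p$ homology group
of the tower $(F_r\ot M)_{hG}$ is pro-zero. By the Atiyah--Hirzebruch spectral sequence so is
each mod $p$ homotopy group. Hence the limit of this tower vanishes.
\end{proof}

\subsection{Vanishing of the error term}

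\begin{prop}\label{prop:J}
Let $M$ be an admissible $(\Sigma_a\times\Sigma_b)$-spectrum. Then for every $m\ge0$,
\[
  \lim_k\big(\Psi(J^kM)\ot\IS[B(\IT\wr\Sigma_m)]\big)=0 .
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:torus}, the limit is $\lim_r\lim_k\Psi(J^k(M\ot N_r))$, where
$N_r=(\IS^{-\ul m})_{hG_r}$ is admissible. So we may assume $m=0$. By Proposition
\ref{prop:detect} it is enough to show that the tower $(J^kM)$ is hereditarily null.

\emph{Step 1: $\tau$ preserves the construction.} Let $(Z,\Omega)$ be as in Construction
\ref{con:J}, and let $M$ be admissible on $Z\times Z'$. The unit is the composite
\[
  M\longrightarrow E^\vee\ot E\ot M\longrightarrow E^\vee\ot\colim_Z(E\ot M)
\]
of a coevaluation and the canonical map to a colimit. By Lemma \ref{lem:tau}(1), $\tau$
carries the first map to the coevaluation of $\tau E=\IS[\tau\Omega]$, where
$\tau\Omega(z,\rho)=\Omega(z)^\rho$. By Lemma \ref{lem:tau}(2) for the extensions
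$\mathrm{Aut}(z)\times C_p$, it carries the second to the canonical map to
$(\tau E)^\vee\ot\colim_{\tau Z}(\tau E\ot\tau M)$. So $\tau(JM)\to\tau M$ is equivalent to
$J(\tau M)\to\tau M$, with $J$ now formed for $(\tau Z,\tau\Omega)$. By iteration, the tower
$(\tau^rJ^kM)_k$ is equivalent to the tower $(J^k\tau^rM)_k$ for $(\tau^rZ,\tau^r\Omega)$.

\emph{Step 2: stabilisers.} Start from $Z=B\Sigma_a$ and $\Omega=\Map(\ul a,\ul a)$. An
object $z$ of $\tau^rZ$ determines an elementary abelian $p$-subgroup $A\le\Sigma_a$. Its
automorphism group is the centraliser of $A$, and $\tau^r\Omega(z)=\Map(\ul a/A,\ul a)$.
The stabiliser of an injective map is $\prod_O\mathrm{Aut}_A(O)$, where $O$ runs over the
$A$-orbits in $\ul a$. This is a $p$-group, which we call $Q$.

\emph{Step 3: the limit.} It remains to show that $\lim_k(J^kM)(z)=0$ whenever $M$ is bounded
below and $\Omega(z)$ has a point whose stabiliser $Q$ is a $p$-group. The functor
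$M\mapsto M(z)_{hQ}$ is a summand of $M\mapsto\colim_Z(E\ot M)$. By \eqref{eq:null}, the
tower $\IF_p\ot(J^kM)(z)_{hQ}$ has null transition maps. Now
\[
  \IF_p\ot M(z)\simeq(\IF_p[Q]\ot M(z))_{hQ},
\]
and $\IF_p[Q]$ has a finite filtration with trivial subquotients. Hence
$\lim_k\big(\IF_p\ot(J^kM)(z)\big)=0$. The same follows with any Postnikov truncation of
$\IS/p$ in place of $\IF_p$. Each $(J^kM)(z)$ is bounded below, so tensoring with it commutes
with the Postnikov tower of $\IS/p$. Exchanging the two limits finishes the proof.
\end{proof}

Together with Proposition \ref{prop:error} and the equivalence $\Inv(\cO\ot N)\simeq N$, this
gives the following.

\begin{cor}\label{cor:inv}
For admissible $M$, the map $\Psi(M)\to\Inv\Phi(M)$ is a $p$-adic equivalence.\qed
\end{cor}

\subsection{The Goodwillie tower of the free loop space at $S^0$}

\begin{thm}[Arone \cite{Aro99}, see also \cite{AK02}]\label{thm:arone}
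Let $X$ be a finite pointed complex. The value of $P_d(\Sigma^\infty\Map_*(X,-))$ at $Y$ is
the spectrum of maps $X^{\wedge i}\to\Sigma^\infty Y^{\wedge i}$, for $1\le i\le d$, that are
natural with respect to surjections of finite sets. This description is natural in $X$. The
$d$-th layer is $\hom(X^{\wedge d}/\Delta,\Sigma^\infty Y^{\wedge d})_{h\Sigma_d}$, where
$\Delta$ is the fat diagonal.
\end{thm}

\begin{prop}\label{prop:ran}
Let $N$ be an admissible spectrum and let $F=N\ot\Sym^m\Lambda$. Then
$F(S^0)\to\lim_dP_dF(S^0)$ is a $p$-adic equivalence.
\end{prop}

\begin{proof}
Put $G=\IT\wr\Sigma_m$ and $F_1(Y)=\Sigma^\infty LY$, so that $F=(N\ot F_1^{\ot m})_{hG}$.
The functor $(P_dF_1)^{\ot m}$ is $md$-excisive and has the same $d$-excisive approximation
as $F_1^{\ot m}$. So the towers $P_d(F_1^{\ot m})$ and $(P_dF_1)^{\ot m}$ are
$G$-equivariantly interleaved, and we may use the second.

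Apply Theorem \ref{thm:arone} with $X=S^1_+$ and $Y=S^0$. The diagram $i\mapsto Y^{\wedge i}$
is constant. The colimit of $i\mapsto(S^1)^i$ is the space $\Ran_d$ of non-empty subsets of
$S^1$ with at most $d$ elements. Hence $F_1(S^0)\to P_dF_1(S^0)$ is the map
$\IS\to\IS[\Ran_d]^\vee$ dual to $\Ran_d\to*$. We therefore have to show that
\[
  \lim_d(N\ot M_d)_{hG}=0,\qquad M_d=\fib\big(\IS\to\IS[(\Ran_d)^m]^\vee\big).
\]

By Lemma \ref{lem:torus} and Proposition \ref{prop:detect}, it suffices to show that the tower
of $G_r$-spectra $\IS^{-\ul m}\ot N\ot M_d$ is hereditarily null for each $r$. Subdividing the
circle makes $(\Ran_d)^m$ a finite $G_r$-complex. By Lemma \ref{lem:tau}(1), the values of the
iterates of $\tau$ on this tower have the form
\[
  N'\ot\fib\big(\IS\to\IS[((\Ran_d)^m)^A]^\vee\big),
\]
where $A\le G_r$ and $N'$ does not depend on $d$.

The union over $d$ of the spaces $((\Ran_d)^m)^A$ is the space of finite subsets of
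$(\coprod_mS^1)/A$ that meet every component. This quotient is again a disjoint union of
circles, and the space of non-empty finite subsets of a circle is contractible \cite{Tuf02}. So
the union is contractible. Each stage is a finite complex, so it becomes null-homotopic in a
later stage. The displayed tower is thus pro-zero.
\end{proof}

\section{Computation of the stable invariants}\label{sec:main}

We return to uncompleted spectra. A spectrum is admissible at $p$ if its $p$-completion is
admissible.

\subsection{The Goodwillie tower of local systems}

\begin{lem}\label{lem:taylor}
There is an equivalence of coefficient systems, natural in $Y$,
\[
  P_d\cG^N(\Sigma Y)\simeq\bigoplus_{j\le d}N\ot\Sym^j(Y\ot V\ot V^\vee).
\]
Under it, the map from $\cG^N(\Sigma Y)$ is Taylor expansion in $x=g-1$, for $g\in\GL(V)$.
\end{lem}

\begin{proof}
The fibre of $\Loc_{\Sigma Y}\to\Vect$ over $(R,V)$ is $\Map_*(Y,\GL(V))$. By $g\mapsto g-1$ it
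maps to $\Map_*(Y,\End V)=\Spec\Sym(Y\ot V\ot V^\vee)$, compatibly with direct sums. The
resulting map $N\ot\Sym(Y\ot V\ot V^\vee)\to\cG^N(\Sigma Y)$ is an equivalence for connected
$Y$. So it is an equivalence after applying $P_d$. The $j$-th summand of its source is
$j$-homogeneous.
\end{proof}

To prove convergence at $S^0$ we use the following result.

\begin{thm}[{\cite{CPS80}, \cite[II.4.12]{Jan03}}]\label{thm:cps}
Let $\mathbf G$ be a split reductive group over $\IF_p$, with Frobenius kernels $\mathbf G_r$,
and let $W$ be a finite-dimensional representation. Then $H^s(\mathbf G;W)$ is
finite-dimensional, and $H^s(\mathbf G;W)\to\lim_rH^s(\mathbf G_r;W)$ is an isomorphism.
\end{thm}

The groups $H^s(\mathbf G_r;W)$ are finite-dimensional too. So the map from the constant tower
$H^s(\mathbf G;W)$ to the tower $(H^s(\mathbf G_r;W))_r$ is a pro-isomorphism.

\begin{prop}\label{prop:conv}
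If $N$ is bounded below, then $\cG^N(S^0)\to\lim_dP_d\cG^N(S^0)$ is objectwise a $p$-adic
equivalence.
\end{prop}

\begin{proof}
Evaluate at $(R,R^n)$. Replacing $N$ by $R\ot N$, we may assume $R=\IS$. Put $G=\GL_n$. For
connected $Y$ the prestack $\Map_*(Y,BG)$ is affine, so $P_d\cG^N\simeq N\ot P_d\cG^\IS$.

Let $C^\bullet$ be the \v Cech conerve of $S^0\to*$. Then $C^k$ is a wedge of $k$ circles, and
$\Map_*(C^\bullet,BG)$ is the bar construction of $G$. Hence
$\cG^N(S^0)\simeq\Tot\cG^N(C^\bullet)$. The same formula holds for every $d$-excisive functor,
since the partial totalisations are limits over punctured strongly cocartesian cubes. The map in
question is therefore
\[
  \Tot\big(N\ot\cO(G^\bullet)\big)\longrightarrow
  \lim_d\Tot\big(N\ot\cO_d(G^\bullet)\big),
\]
where $\cO_d(G^k)=P_d\cG^\IS(C^k)=\bigoplus_{j\le d}\Sym^j(\IS^{\oplus kn^2})$.

The spectra $\cO(G^k)$ and $\cO_d(G^k)$ are connective. So both sides are exact in $N$ and commute
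with Postnikov towers. Applying this to $N/p$, we are reduced to showing that the map is an
equivalence when $N$ is an $\IF_p$-vector space. Now filter the cosimplicial spectra by their
levelwise Postnikov towers. It suffices to show that for all $s$ and $q$ the map
\begin{equation}\label{eq:pro}
  H^s\big(H_q(\cO(G^\bullet);\IF_p)\big)\longrightarrow
  \Big(H^s\big(H_q(\cO_d(G^\bullet);\IF_p)\big)\Big)_d
\end{equation}
is a pro-isomorphism, a property which survives tensoring with $N$.

Let $A=H_*(\cO(G);\IF_p)$, a graded commutative Hopf algebra. Its degree zero part
\[
  A_0=\IF_p[x_{ij}][\det(1+x)^{-1}]
\]
is the coordinate ring of the ordinary group $\mathbf G=\GL_{n,\IF_p}$. As an algebra,
$A=A_0\ot B$, where $B$ is freely generated by Dyer--Lashof operations of positive degree on the
$x_{ij}$ and is finite-dimensional in each degree \cite[I.4]{CLM76}. The homology of
$\cO_d(G^k)$ is the quotient of $A^{\ot k}$ by the ideal generated by the monomials of weight
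greater than $d$. In a fixed degree $q$, only finitely many weights occur in $B^{\ot k}$. So in
degree $q$ these quotients are cofinal with the quotients $A(r)^{\ot k}$, where
$A(r)=A/(x_{ij}^{p^r})$.

Thus \eqref{eq:pro} is the map from the cobar cohomology $H^{s,q}(A)$ to the tower of the
$H^{s,q}(A(r))$. Regard $B$ as the quotient Hopf algebra $A\ot_{A_0}\IF_p$. There are
compatible Cartan--Eilenberg spectral sequences
\[
  H^s(\mathbf G;H^{t,q}(B))\Longrightarrow H^{s+t,q}(A),\qquad
  H^s(\mathbf G_r;H^{t,q}(B))\Longrightarrow H^{s+t,q}(A(r)).
\]
Each $H^{t,q}(B)$ is finite-dimensional. By Theorem \ref{thm:cps} we have a pro-isomorphism on
$E_2$-pages. For fixed $q$ the spectral sequences lie in the first quadrant, so we have a
pro-isomorphism on abutments.
\end{proof}

\subsection{Comparison of the two towers}

The functor $\Inv P_d\cG^N$ is $d$-excisive, because $\Inv$ preserves limits. So the map $\theta$
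of Construction \ref{con:theta} induces a map of towers
\[
  \theta_d\colon P_d(N\ot\Sym\Lambda)\longrightarrow\Inv P_d\cG^N .
\]

\begin{prop}\label{prop:layers}
If $N$ is admissible at $p$, then $\theta_d$ is a $p$-adic equivalence.
\end{prop}

\begin{proof}
A $d$-excisive functor that vanishes on suspensions is zero, so we may precompose with $\Sigma$.
The system $N\ot\Sym^j(Y\ot V\ot V^\vee)$ is $\Phi$ of the admissible spectrum obtained by
inducing $N\ot Y^{\ot j}$ along the diagonal $\Sigma_j\to\Sigma_j\times\Sigma_j$. So Lemma
\ref{lem:taylor} and Corollary \ref{cor:inv} give a natural $p$-adic equivalence
\[
  \bigoplus_{j\le d}N\ot\big(\IS[\Bij(j,j)]\ot Y^{\ot j}\big)_{h\Sigma_j}
  \longrightarrow\Inv P_d\cG^N(\Sigma Y).
\]
In particular we may assume $N=\IS$. Modulo $p$, the $d$-th layers of both towers are
$d$-homogeneous. By induction on $d$, it suffices to check that $\theta_d$ is a $p$-adic
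equivalence on $d$-th cross-effects at $(S^0,\dots,S^0)$. The case $d=0$ is the identity of $\IS$.

The cross-effect of the target is $p$-adically $\IS[\Bij(d,d)]$, a sum of $d!$ spheres. For the
source we use Theorem \ref{thm:arone}. The $\IT$-space $(S^1_+)^{\wedge j}/\Delta$ is a wedge of
$(j-1)!$ copies of $\IT_+\wedge S^{j-1}$, one for each cyclic order, and
$(\IS[\IT]^\vee)_{h\IT}\simeq\IS^{-1}$. So the $j$-th derivative of $\Lambda\circ\Sigma$ is a sum
of $(j-1)!$ copies of $\IS$. The $d$-th derivative of $\Sym(\Lambda\circ\Sigma)$ is the sum, over
the partitions of $\ul d$, of the tensor products of these. It is therefore also a sum of $d!$
copies of $\IS$. Hence it is enough to show that the map of $p$-completed cross-effects is
surjective on $\pi_0$.

The cross-effects are natural summands of the values at $\Sigma Y=\bigvee_dS^1$. The group
$\pi_0\Lambda(\bigvee_dS^1)$ is the augmentation kernel in the free abelian group on the conjugacy
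classes of the free group on $g_1,\dots,g_d$. For $\sigma\in\Sigma_d$ put
\[
  u_\sigma=\prod_{(i_1\cdots i_r)}\big[(g_{i_1}-1)\cdots(g_{i_r}-1)\big]
  \in\pi_0\Sym\Lambda\Big(\bigvee_dS^1\Big),
\]
where the product is over the cycles of $\sigma$. At $(\IZ,\IZ^d)$, the class $\theta(u_\sigma)$
evaluates to the multilinear function $\prod\Tr(x_{i_1}\cdots x_{i_r})$ of the matrices
$x_i=g_i-1$.

As $\sigma$ varies, these $d!$ functions are exactly the values of the basis elements of
$\IZ_p[\Bij(d,d)]$. They are linearly independent on $d\times d$ matrices, as one sees by inserting
matrix units. So the classes $u_\sigma$ map onto that basis.
\end{proof}

\begin{thm}\label{thm:const}
For $N$ admissible at $p$ there is an equivalence, natural in $N$,
\[
  \Gamma(\BGL;\cO\ot N)^\wedge_p\simeq
  \prod_{m\ge0}\big(N\ot\IS[B(\IT\wr\Sigma_m)]\big)^\wedge_p .
\]
Under it, $N\ot\Sym^m\delta$ corresponds to the canonical map to the $m$-th factor.
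\end{thm}

\begin{proof}
By \ref{nrem:S0} we have maps
\[
  \Gamma(\BGL;\cO\ot N)\to\lim_d\Inv P_d\cG^N(S^0)
  \leftarrow\lim_dP_d(N\ot\Sym\Lambda)(S^0)
  \leftarrow\prod_mN\ot\Sym^m\IS[B\IT].
\]
The first is a $p$-adic equivalence by Proposition \ref{prop:conv}, and the second by Proposition
\ref{prop:layers}. Since $\Lambda(*)=0$, we have $P_d\Sym^m\Lambda=0$ for $m>d$. So the third
spectrum is $\prod_m\lim_dP_d(N\ot\Sym^m\Lambda)(S^0)$. This defines the last map, and it is a
$p$-adic equivalence by Proposition \ref{prop:ran}. All three are maps under
$N\ot\Sym\Lambda(S^0)$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

Fix $H\le\Sigma_a\times\Sigma_b$ and put $M=\IS[(\Sigma_a\times\Sigma_b)/H]$. Then
\[
  \Phi(M)=(V^{\ot a}\ot(V^\vee)^{\ot b})_{hH},\qquad
  Q:=\Psi(M)=\IS[\Bij(a,b)_{hH}].
\]
Call a spectrum $X$ \emph{complete} if $\hom(\IQ,X)=0$, or equivalently if
$X\simeq\prod_pX^\wedge_p$. Complete spectra are closed under limits. A spectrum is complete if
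each of its homotopy groups has finite exponent.

\begin{lem}\label{lem:complete}
For $\cE=\cO\ot Q$ and for $\cE=\Phi(M)$, the cofibre of $Q\to\Gamma(\BGL;\cE)$ is complete.
\end{lem}

\begin{proof}
It suffices to treat $\Gamma(\BGL_n;\cE)=\Tot(\cO(\GL_n^\bullet)\ot\cE_n)$ for $n\ge a$. Here
$\cE_n=\cE(\IS,\IS^{\oplus n})$ is the suspension spectrum of a finite groupoid. By the Hilbert basis
theorem \cite[7.2.4.31]{LurHA}, each homotopy group of $\cO(\GL_n^k)\ot\cE_n$ is finitely generated
over $\pi_0\cO(\GL_n^k)$. In positive degrees these groups are torsion, so each has finite exponent.
The higher homotopy groups of $Q$ are finite.

Up to complete spectra, we may therefore replace our map by the map from $\pi_0Q$ to the complex
that computes the cohomology of the ordinary group scheme $\GL_{n,\IZ}$ with coefficients in the
lattice $\pi_0\cE_n$. These cohomology groups are finitely generated \cite[II.B.5]{Jan03}.
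Rationally they vanish in positive degrees, and in degree zero they agree with $\pi_0Q\ot\IQ$ by
Weyl's fundamental theorems. So the cofibre has finite homotopy groups.
\end{proof}

\begin{thm}[Theorem \ref{A}]\label{thm:A}
The map $\gamma_M$ induces an equivalence
$\Gamma(\BGL;\cO\ot Q)\simeq\Gamma(\BGL;\Phi(M))$. There is an equivalence of this spectrum with
\[
  \IS[\Bord_0(a,b)_{hH}]\times\prod_{m\ge1}\IS[\Bord_m(a,b)_{hH}]^\wedge ,
\]
under which $Q\ot\Sym^m\delta$ corresponds to the canonical map to the $m$-th factor.
\end{thm}

\begin{proof}
By Proposition \ref{prop:error}, the fibre of the first map is
$\lim_k\Gamma(\BGL;\cO\ot\Psi(J^kM))$. The spectra $\Psi(J^kM)$ are admissible at every prime $p$.
So by Theorem \ref{thm:const} the $p$-completion of this fibre is
\[
  \prod_m\lim_k\big(\Psi(J^kM)\ot\IS[B(\IT\wr\Sigma_m)]\big)^\wedge_p ,
\]
which vanishes by Proposition \ref{prop:J}. The fibre is complete by Lemma \ref{lem:complete}, so
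it is zero.

Restriction to $\BGL_0$ splits $\Gamma(\BGL;\cO\ot Q)$ as $Q\oplus C$. For $m\ge1$ the map
$Q\ot\Sym^m\delta$ lands in $C$, because $\delta$ vanishes in rank zero. By Lemma
\ref{lem:complete}, $C$ is the product of its $p$-completions. By Theorem \ref{thm:const},
\[
  C^\wedge_p\simeq\prod_{m\ge1}\big(Q\ot\IS[B(\IT\wr\Sigma_m)]\big)^\wedge_p .
\]
Finally, $Q\ot\IS[B(\IT\wr\Sigma_m)]=\IS[\Bord_m(a,b)_{hH}]$.
\end{proof}

\begin{cor}[Corollary \ref{B}]\label{cor:B}
A stable integral invariant of $k$ matrices lifts to the sphere if and only if it is an integer
polynomial in the traces of non-empty words. In particular, $c\cdot\sigma_d$ lifts if and only if
$d!$ divides $c$.
\end{cor}

\begin{proof}
The system $\Sym^d((V\ot V^\vee)^{\oplus k})$ is the sum of the systems
$(V^{\ot d}\ot(V^\vee)^{\ot d})_{hH}$ for the diagonal subgroups
$H=\Sigma_{d_1}\times\dots\times\Sigma_{d_k}$ with $\sum d_i=d$. By Theorem \ref{thm:A}, every
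class in such a summand comes from $\pi_0\Gamma(\BGL;\cO\ot Q)$. Its value at $(\IZ,\IZ^n)$ therefore
comes from an element of $\pi_0Q=\IZ[\Bij(d,d)/H]$ that does not depend on $n$. Conversely, every
element of $\pi_0Q$ occurs. Under $\gamma$, the basis elements go to the products of traces of words
of multidegree $(d_1,\dots,d_k)$. This proves the first claim.

The functions $\Tr(x^i)$ are stably algebraically independent. By Newton's identities,
$d!\,\sigma_d$ is an integer polynomial in them, in which $\Tr(x)^d$ has coefficient $1$. This proves
the second claim.
\end{proof}

\section{Application: THH and operations on $K$-theory}

Regard $\THH$ as a coefficient system that does not depend on $V$. The map
$\colim_n\BGL_n\to K^\circ$ is a homology isomorphism. So the spectrum of natural transformations
$\IS[K^\circ(R)]\to\THH(R)$ is $\Gamma(\BGL;\THH)$.

\begin{thm}[Theorem \ref{C}]\label{thm:C}
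Substituting $g-1$ for an endomorphism, where $g$ is the monodromy, gives an equivalence
\[
  \prod_{d\ge0}\Gamma\big(\BGL;\Sym^d(V\ot V^\vee)\big)\simeq\Gamma(\BGL;\THH).
\]
The left side is $\prod_{C\in\pi_0\cT}\IS[C]$, with the factors completed as in Theorem \ref{C}.
\end{thm}

\begin{proof}
For every ring $A$ we have $\Spec\THH(A)=\Map(S^1,\Spec A)$. With $G=\GL_n$ this gives
\[
  \Gamma(BG;\THH)=\Tot\THH(\cO(G^\bullet))=\Gamma(B\Map(S^1,G);\cO).
\]
Now $X=\coprod_nB\Map(S^1,\GL_n)$ is the sub-prestack of $\Loc_{S^1}$ formed by the components of
the constant loops. Its fibre over $(R,V)$ is the identity component of $\GL(V)$. By $g\mapsto g-1$
this is the zero component of $\End V$, which is the bar construction of the additive group
$\Omega\End V=\Spec\Sym(\Sigma V\ot V^\vee)$. Hence
\[
  \cO_X^\IS\simeq\Tot\bigoplus_d\Sym^d\big(\Sigma V\ot V^\vee\ot(S^1_\bullet)^\vee\big).
\]
The $d$-th summand is $d$-connective, so the sum is also a product. As in Proposition
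\ref{prop:young}, the totalisation of the $d$-th factor is $\Sym^d(V\ot V^\vee)$. The first claim now
follows from \ref{nrem:push}.

For the second, apply Theorem \ref{thm:A} with $a=b=d$ and $H$ the diagonal. The space
$\coprod_d\Bij(d,d)_{h\Sigma_d}$ is the groupoid of finite sets with a permutation. By the cycle
decomposition it is $\Free_{E_\infty}(\coprod_{k\ge1}B\IZ/k\IZ)$. Therefore
$\coprod_{d,m}\Bord_m(d,d)_{h\Sigma_d}\simeq\cT$.
\end{proof}

\begin{nrem}
By Lemma \ref{lem:additive}, the trace of the monodromy is an $E_\infty$-map from the space of
finitely generated projective $R$-modules to $\Omega^\infty\THH(R)$. It extends over the group
completion to the Chern character
\[
  \mathrm{ch}\colon\Omega^\infty K(R)\longrightarrow\Omega^\infty\THH(R).
\]
\end{nrem}

\begin{cor}[Corollary \ref{D}]\label{cor:D}
Let $\varphi\colon K^\circ\to\Omega^\infty K$ be a natural transformation on connective
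$E_\infty$-rings. Suppose that for each $n$ its restriction to $\BGL_n$ and to ordinary
$\IQ$-algebras is induced by a virtual algebraic representation with character $\chi_n$. Then there is
a power series $F$ with integer coefficients such that, for all $n$,
\[
  \chi_n(1+x)=F\big(\Tr(x),\Tr(x^2),\Tr(x^3),\dots\big).
\]
In particular, if $\varphi$ extends $c\cdot\lambda^d$, then $d!$ divides $c$.
\end{cor}

\begin{proof}
Consider the class $\mathrm{ch}\circ\varphi\in\pi_0\Gamma(\BGL;\THH)$. Its image in
$\Tot\THH(\cO(\GL_n^\bullet)\ot\IQ)$ depends only on the restriction of $\varphi$ to ordinary
$\IQ$-algebras, because the rings $\cO(\GL_n^k)\ot\IQ$ are discrete. This image is the function
$\chi_n(g)$ of the monodromy. So under Theorem \ref{thm:C}, the $d$-th component of
$\mathrm{ch}\circ\varphi$ evaluates at $(\IQ,\IQ^n)$ to the degree $d$ part of $\chi_n(1+x)$. By
Corollary \ref{cor:B}, this is an integer polynomial in the $\Tr(x^i)$ that does not depend on $n$.

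The operation $\lambda^d$ restricts on $\BGL_n$ to $\lambda^d(V-n)$. The character of this virtual
representation at $1+x$ is the coefficient of $t^d$ in
\[
  \frac{\det(1+t(1+x))}{(1+t)^n}=\sum_j\sigma_j(x)\Big(\frac{t}{1+t}\Big)^j .
\]
Its part of degree $d$ in $x$ is $\sigma_d(x)$. So $c\cdot\sigma_d$ is an integer polynomial in traces,
and $d!$ divides $c$.
\end{proof}

\begin{remark}
The function $\Tr(x^i)$ is an integer combination of the characters $\Tr(g^k)-n$ of the Adams
operations. So an operation as in Corollary \ref{cor:D} has the character of an integral power series
in Adams operations. We do not claim that this condition is sufficient for an operation to extend.
\end{remark}

\begin{thebibliography}{BGMN21}\small

\bibitem[AK02]{AK02} S.~Ahearn and N.~Kuhn, \emph{Product and other fine structure in polynomial
resolutions of mapping spaces}, Algebr. Geom. Topol. 2 (2002).

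\bibitem[Aro99]{Aro99} G.~Arone, \emph{A generalization of Snaith-type filtration}, Trans. Amer.
Math. Soc. 351 (1999).

\bibitem[ADR08]{ADR08} C.~Ausoni, B.~Dundas and J.~Rognes, \emph{Divisibility of the Dirac magnetic
monopole as a two-vector bundle over the three-sphere}, Doc. Math. 13 (2008).

\bibitem[BGMN21]{BGMN21} C.~Barwick, S.~Glasman, A.~Mathew and T.~Nikolaus, \emph{$K$-theory and
polynomial functors}, arXiv:2102.00936.

\bibitem[BR16]{BR16} Y.~Berest and A.~Ramadoss, \emph{Stable representation homology and Koszul
duality}, J. Reine Angew. Math. 715 (2016).

\bibitem[BHM93]{BHM93} M.~B\"okstedt, W.-C.~Hsiang and I.~Madsen, \emph{The cyclotomic trace and
algebraic $K$-theory of spaces}, Invent. Math. 111 (1993).

\bibitem[Car84]{Car84} G.~Carlsson, \emph{Equivariant stable homotopy and Segal's Burnside ring
conjecture}, Ann. of Math. 120 (1984).

\bibitem[CPS80]{CPS80} E.~Cline, B.~Parshall and L.~Scott, \emph{Cohomology, hyperalgebras, and
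representations}, J. Algebra 63 (1980).

\bibitem[CLM76]{CLM76} F.~Cohen, T.~Lada and J.~P.~May, \emph{The homology of iterated loop spaces},
Lecture Notes in Math. 533, Springer, 1976.

\bibitem[DV10]{DV10} A.~Djament and C.~Vespa, \emph{Sur l'homologie des groupes orthogonaux et
symplectiques \`a coefficients tordus}, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010).

\bibitem[Don92]{Don92} S.~Donkin, \emph{Invariants of several matrices}, Invent. Math. 110 (1992).

\bibitem[DM94]{DM94} B.~Dundas and R.~McCarthy, \emph{Stable $K$-theory and topological Hochschild
homology}, Ann. of Math. 140 (1994).

\bibitem[Goo03]{Goo03} T.~Goodwillie, \emph{Calculus III: Taylor series}, Geom. Topol. 7 (2003).

\bibitem[Jan03]{Jan03} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer.
Math. Soc., 2003.

\bibitem[LMM82]{LMM82} L.~G.~Lewis, J.~P.~May and J.~McClure, \emph{Classifying $G$-spaces and the
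Segal conjecture}, in Current trends in algebraic topology, CMS Conf. Proc. 2, 1982.

\bibitem[LMS86]{LMS86} L.~G.~Lewis, J.~P.~May and M.~Steinberger, \emph{Equivariant stable homotopy
theory}, Lecture Notes in Math. 1213, Springer, 1986.

\bibitem[LQ84]{LQ84} J.-L.~Loday and D.~Quillen, \emph{Cyclic homology and the Lie algebra homology
of matrices}, Comment. Math. Helv. 59 (1984).

\bibitem[Lur09]{Lur09} J.~Lurie, \emph{On the classification of topological field theories}, Current
Developments in Mathematics 2008, Int. Press, 2009.

\bibitem[Lur17]{LurHA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[MS76]{MS76} D.~McDuff and G.~Segal, \emph{Homology fibrations and the ``group-completion''
theorem}, Invent. Math. 31 (1976).

\bibitem[Pro76]{Pro76} C.~Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math.
19 (1976).

\bibitem[Sch04]{Sch04} C.~Schlichtkrull, \emph{Units of ring spectra and their traces in algebraic
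$K$-theory}, Geom. Topol. 8 (2004).

\bibitem[Sco00]{Sco00} A.~Scorichenko, \emph{Stable $K$-theory and functor homology over a ring},
Ph.D. thesis, Northwestern University, 2000.

\bibitem[Ste18]{Ste18} J.~Steinebrunner, \emph{The space of traces in symmetric monoidal infinity
categories}, arXiv:1811.11654.

\bibitem[TV15]{TV15} B.~To\"en and G.~Vezzosi, \emph{Caract\`eres de Chern, traces \'equivariantes et
g\'eom\'etrie alg\'ebrique d\'eriv\'ee}, Selecta Math. 21 (2015).

\bibitem[Tsy83]{Tsy83} B.~Tsygan, \emph{Homology of matrix Lie algebras over rings and the Hochschild
homology}, Uspekhi Mat. Nauk 38 (1983).

\bibitem[Tuf02]{Tuf02} C.~Tuffley, \emph{Finite subset spaces of $S^1$}, Algebr. Geom. Topol. 2
(2002).

\bibitem[Wey39]{Wey39} H.~Weyl, \emph{The classical groups}, Princeton University Press, 1939.

\end{thebibliography}
\end{document}
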